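\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{ex}[defin]{Example}
\theoremstyle{plain}
\newtheorem{thm}[defin]{Theorem}
\newtheorem{prop}[defin]{Proposition}
\newtheorem{lem}[defin]{Lemma}
\newtheorem{conj}[defin]{Conjecture}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem*{mind}{Reminder}
\newtheorem*{caut}{Caution}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\re}{\operatorname{Re}}

\title{On the Steinness of canonical extensions of flag bundles}
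\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the Stein conjecture of Greb--Wong and H\"oring--Peternell passes from an arbitrary projective manifold to every flag bundle over it whose structure group reduces to a proper reductive subgroup of maximal rank. For flag bundles of vector bundles, every proper reductive subgroup except the symplectic group will do. The proof takes symplectic reductions and shows that the twisting class of a Stein family of twisted cotangent bundles cannot leave the K\"ahler cone. The conjecture in full is not settled here.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a complex projective manifold and $\alpha$ a K\"ahler class on it. As an element of $H^1(X,\Omega^1_X)$, the class $\alpha$ defines an affine bundle $Z_\alpha\to X$ modelled on the cotangent bundle. It is called the \emph{canonical extension} of $X$.

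\begin{conj}[Greb--Wong \cite{GW}, H\"oring--Peternell \cite{HP}]\label{conj}
The manifold $Z_\alpha$ is Stein if and only if the tangent bundle $T_X$ is nef.
\end{conj}

M\"uller \cite{Mu} derived Steinness from nefness assuming the Campana--Peternell conjecture, for which Jiang and Li \cite{JL} have recently given a proof. In the other direction, Steinness forces $T_X$ to be pseudoeffective \cite{HP}. The case of surfaces was completed by Denisi and H\"oring \cite{DH}, who treated the ruled surfaces $\PP(\cO\oplus N)$ over an elliptic curve.

By \cite{DPS,JL} a projective manifold with nef tangent bundle is, up to an \'etale cover, a flag bundle over an abelian variety. So flag bundles are the natural place to test the conjecture. Pseudoeffectivity is of little help there, because a single vector field already guarantees it.

Let $G$ be a connected simple complex algebraic group, $Q\subsetneq G$ a parabolic subgroup and $\cP\to Y$ a principal $G$--bundle over a projective manifold. Write $f\colon X=\cP/Q\to Y$. A K\"ahler class $\alpha$ on $X$ induces a K\"ahler class $\beta$ on $Y$, namely a positive multiple of $f_*(\alpha^{\dim G/Q+1})$. We obtain the following result, with no condition on $Y$ or on its dimension:

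\begin{thm}\label{main}
Suppose that the structure group of $\cP$ reduces to a connected reductive subgroup $M\subsetneq G$, and that
\begin{enumerate}
\item[(a)] $M$ has maximal rank, or
\item[(b)] $G=PGL_r$ and $M$ is not conjugate to $PSp_r$.
\end{enumerate}
Then the following hold.
\begin{enumerate}
\item $Z_\alpha$ is Stein if and only if $\ad\cP$ is nef and $Z_\beta$ is Stein.
\item $T_X$ is nef if and only if $\ad\cP$ and $T_Y$ are nef.
\end{enumerate}
In particular, Conjecture \ref{conj} holds for $(X,\alpha)$ if $\ad\cP$ is not nef, or if the conjecture holds for $(Y,\beta)$.
\end{thm}

The conjecture is known for abelian varieties, curves and surfaces \cite{GW,DH}. Over any of these it therefore holds for
\begin{enumerate}
\item every $G/Q$--bundle with a nontrivial fibrewise $\C^*$--action, such as the projective, Grassmann and flag bundles of $E_1\oplus E_2$,
\item the flag bundles of $S^kE$ for $k\geq2$, and of $E_1\otimes E_2$, where $E,E_1,E_2$ are arbitrary vector bundles of rank at least two,
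\item the flag bundles of orthogonal vector bundles of rank at least three,
\end{enumerate}
and for all towers of such bundles.

\begin{rem}
This falls short of the full conjecture. In particular we say nothing about $\PP(E)$ when its structure group has no proper reductive reduction, or reduces only to $PSp_r$. On the other hand, the proofs below do not depend on \cite{JL}.
\end{rem}

We begin by describing $Z_\alpha$ as a symplectic reduction. Reducing by $M$ instead of $G$ produces a whole family of twisted cotangent bundles over a second flag bundle. This family is Stein if $Z_\alpha$ is, and its twisting classes move along a ray. The main work is to control such a family:

\begin{thm}\label{family}
Let $V$ be a compact K\"ahler manifold, $\theta,\eta\in H^{1,1}(V,\R)$, and let $D\subset\C$ be an open set such that $D\cap\R$ is an interval. Suppose that the total space of the family $(Z_{\theta+\mu\eta})_{\mu\in D}$ is Stein. If $\theta+\mu\eta$ is a K\"ahler class for one $\mu\in D\cap\R$, then it is one for all $\mu\in D\cap\R$.
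\end{thm}

On the boundary of the K\"ahler cone there need not be a curve of degree zero, nor a semipositive representative. So we do not look for a subvariety that obstructs Steinness. Instead we use a plurisubharmonic exhaustion as a Hamiltonian and let its flow make K\"ahler potentials more positive. The view of potentials as Lagrangian graphs in a twisted cotangent bundle goes back to Semmes \cite{Se} and Donaldson \cite{Do}. The regularity that we need is due to Tosatti \cite{To} and Chu--Zhou \cite{CZ}.

\section{Twisted cotangent bundles and their symplectic reductions}

We first fix a model for twisted cotangent bundles in which both potentials and moment maps are visible.

\begin{defin}
Let $\theta$ be a closed $(1,1)$--form on a complex manifold $V$, possibly with complex values. Write locally $\theta=\ddb\rho$. The \emph{twisted cotangent bundle} $\pi\colon Z_\theta\to V$ is the smooth bundle of $(1,0)$--covectors, with the complex structure for which $\sigma\mapsto\sigma+\partial\rho$ is a local isomorphism onto the holomorphic cotangent bundle.
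\end{defin}

Two choices of $\partial\rho$ differ by a holomorphic form. So $Z_\theta$ is a torsor under $\Omega^1_V$, and its class is $[\theta]$ up to a universal nonzero factor. The map $\sigma\mapsto a(\sigma+\partial h)$ identifies $Z_{\theta+\ddb h}$ with $Z_{a\theta}$ for $a\neq0$. Hence we may write $Z_\theta$ for a class $\theta$, and for a K\"ahler class we recover the canonical extension.

Using the potentials $\rho_\theta+\mu\rho_\eta$, the manifolds $Z_{\theta+\mu\eta}$ fit together to a holomorphic family $\cZ_D\to D$ over any open set $D\subset\C$.

\begin{mind}
The total space of a holomorphic principal bundle with connected reductive structure group is Stein if and only if the base is Stein (Matsushima--Morimoto \cite{MM}).
\end{mind}

Now let $H$ be a connected reductive group, $q\colon\cP_H\to Y$ a principal $H$--bundle and $\beta$ a closed $(1,1)$--form on $Y$. Put $W_H=Z_{q^*\beta}$. Evaluating covectors on the fundamental vector fields defines the equivariant \emph{moment map}
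$$m_H\colon W_H\to\mathfrak h^*.$$
It is holomorphic, since $q^*\partial\rho$ vanishes on vertical vectors.

Let $R\subset H$ be a parabolic subgroup with Levi subgroup $L$, and let $f\colon\cP_H/R\to Y$ be the projection. A character $\chi$ of $R$ defines a line bundle $N_\chi=\cP_H\times^R\C_\chi$. We set
$$c(\chi)=-2\pi c_1(N_\chi)$$
and extend $c$ linearly to complex combinations $\nu$ of characters. Our convention is that $R$ contains the positive Borel subgroup. Thus $c(\nu)$ is K\"ahler on the fibres of $f$ exactly when $\nu$ is real and dominant with stabiliser $L$. Here we regard $\nu$ as the element of $\mathfrak h^*$ that vanishes on the root spaces.

\begin{prop}\label{reduction}
If $\nu$ has stabiliser $L$ in $H$, then
$$m_H^{-1}(\nu)/L\cong Z_{f^*\beta+c(\nu)}.$$
If $\nu_\mu=\nu_0+\mu\nu_1$ has stabiliser $L$ for all $\mu\in D$, these isomorphisms form an isomorphism of families over $D$.
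\end{prop}

\begin{proof}
Choose hermitian metrics on the $N_\chi$ for a basis of characters. Put $h_\chi(p)=\log\|[p,1]\|^2$ for $p\in\cP_H$, and define $h_\nu$ by linearity. The form $\partial h_\nu$ is $R$--invariant and restricts to $\nu$ on the Lie algebra $\mathfrak r$. The form $\ddb h_\nu$ descends to a representative of $c(\nu)$.

Hence $\sigma\mapsto\sigma+\partial h_\nu$ is a bijection from the cotangent bundle of $\cP_H/R$ onto $m_H^{-1}(\nu+\mathfrak r^\perp)/R$. Along a local holomorphic section of $\cP_H\to\cP_H/R$, the holomorphic fibre coordinate of the target becomes $\sigma+\partial(\rho+h_\nu)$. So this bijection is a biholomorphism from $Z_{f^*\beta+c(\nu)}$.

By the assumption on the stabiliser, the unipotent radical of $R$ acts simply transitively on $\nu+\mathfrak r^\perp$. Therefore
$$m_H^{-1}(\nu+\mathfrak r^\perp)/R=m_H^{-1}(\nu)/L.$$
All these identifications depend holomorphically on $\mu$.
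\end{proof}

\section{The action of a plurisubharmonic function on potentials}

Throughout this section $(V,\omega)$ is a compact K\"ahler manifold and $\theta$ is a closed real $(1,1)$--form. A function $\varphi$ is $\theta$--psh if $\rho+\varphi$ is plurisubharmonic for every real local potential $\rho$ of $\theta$. If $\varphi$ is of class $C^1$, we regard $\partial\varphi$ as a section of $Z_\theta$.

\begin{lem}\label{flow}
There is a constant $c>0$, depending only on $(V,\omega)$, with the following property. Let $\psi$ be a smooth function on $Z_\theta$ with $\ddb\psi\geq\pi^*\omega$, and let $\varphi$ be a $\theta$--psh function of class $C^{1,1}$. Then for all small $\tau>0$ there is a continuous $(\theta-c\tau\omega)$--psh function $\varphi_\tau$ such that, uniformly on $V$,
$$\varphi_\tau=\varphi+\tau\,\psi\circ\partial\varphi+O(\tau^2).$$
\end{lem}

\begin{proof}
Cover $V$ by finitely many balls $U_j'\Subset U_j$, each relatively compact in a coordinate chart. Choose $c_0>0$ such that $c_0\omega_0\leq\omega\leq c_0^{-1}\omega_0$ on every $U_j$, where $\omega_0=i\sum dx_a\wedge d\bar x_a$. Below, $C$ denotes constants that may depend on $\theta,\psi,\varphi$, but not on $\delta$ or $\tau$.

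Mollify $\varphi$ at scale $\delta$ in each chart and glue with a partition of unity. The resulting smooth functions $\varphi^\delta$ are bounded in $C^2$. Each local mollification is within $C\delta$ of $\varphi$ in $C^1$, so the derivatives of the partition of unity contribute only $O(\delta)$. Hence
$$\theta+\ddb\varphi^\delta\geq-C\delta\omega.$$

Now solve the Hamilton--Jacobi equation
$$\partial_\tau\varphi^\delta_\tau=\psi\circ\partial\varphi^\delta_\tau,\qquad\varphi^\delta_0=\varphi^\delta$$
by the method of characteristics. The graphs of the $d\varphi^\delta$ are uniformly Lipschitz, so their images under the Hamiltonian flow remain uniformly Lipschitz graphs for a time $\tau_0>0$ independent of $\delta$. On $[0,\tau_0]$ we thus obtain smooth solutions that are uniformly bounded in $C^2$. Differentiating the equation bounds $\partial_\tau^2\varphi^\delta_\tau$, which gives
\begin{equation}\label{taylor}
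|\varphi^\delta_\tau-\varphi^\delta-\tau\,\psi\circ\partial\varphi^\delta|\leq C\tau^2.
\end{equation}
After shrinking $\tau_0$, a characteristic starting in $U_j'$ stays in $U_j$.

In such a chart put $F=\rho+\varphi^\delta_\tau$. Write $\psi=\Psi(z)$ in the holomorphic coordinates $z=(x,p)$ of $Z_\theta$. The equation reads $\partial_\tau F=\Psi(x,\partial F/\partial x)$. For a constant vector $v$, the map $x\mapsto z=(x,\partial F/\partial x)$ has derivatives
$$\partial_vz=\zeta=\Bigl(v,\ \sum_bF_{ab}v_b\Bigr),\qquad
\partial_{\bar v}z=\zeta'=\Bigl(0,\ \sum_bF_{a\bar b}\bar v_b\Bigr).$$
Applying $\partial_v\partial_{\bar v}$ to the equation yields
$$\Bigl(\partial_\tau-2\re\sum_a\Psi_{p_a}\partial_{x_a}\Bigr)F_{v\bar v}
=\Psi_{z\bar z}(\zeta,\bar\zeta)+\Psi_{z\bar z}(\zeta',\bar\zeta')+2\re\Psi_{zz}(\zeta,\zeta').$$
The operator on the left is the derivative along the characteristics. On the right, the first term is at least $c_0|v|^2$, the second is nonnegative, and the third is at least $-C|v||\zeta'|$.

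Let $\kappa(\tau)$ be the smallest eigenvalue of $(F_{a\bar b})$ along a characteristic. It is a Lipschitz function. At a time where it is differentiable, choose a unit vector $v$ such that $\bar v$ is an eigenvector for $\kappa$. Then $|\zeta'|=|\kappa|$. Moreover $F_{v\bar v}-\kappa$ is nonnegative and vanishes at that time, so the two functions have the same derivative there. We conclude that
$$\kappa'\geq c_0-C|\kappa|\quad\text{almost everywhere},\qquad\kappa(0)\geq-C\delta.$$
For small $\delta$, and after shrinking $\tau_0$ once more, this gives $\kappa(\tau)\geq c_0\tau/2-C\delta$. Hence
$$\theta+\ddb\varphi^\delta_\tau\geq(c_0^2\tau/2-C\delta)\,\omega.$$
For fixed $\tau$ let $\varphi_\tau$ be a uniform limit of a subsequence as $\delta\to0$. By \eqref{taylor} it has the required properties with $c=c_0^2/2$.
\end{proof}

The admissible time in the lemma depends on $\varphi$, so the gain cannot simply be iterated. For this reason we apply the lemma to extremal functions. Assume for the rest of this section:

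\begin{quote}
$(*)$\quad The class $[\theta+\eps\omega]$ is K\"ahler for all $\eps>0$. There is a smooth proper function $\psi\geq0$ on $T^*V\times[0,1]$ whose restrictions $\psi_\eps$ satisfy $\ddb\psi_\eps\geq\pi^*\omega$ on $Z_{\theta+\eps\omega}$.
\end{quote}

For $k\geq0$ let $\Lambda(k)$ be the maximum of $\psi$ on $\{|\sigma|\leq k\}\times[0,1]$. For a continuous function $u$ and $\eps>0$ define the envelope
$$P_\eps(u)=\sup\{\varphi\mid\varphi\text{ is }(\theta+\eps\omega)\text{--psh and }\varphi\leq u\}.$$
It is increasing and concave in $\eps$, and $1$--Lipschitz in $u$ for the supremum norm. If $u$ is smooth, then $P_\eps(u)$ is $(\theta+\eps\omega)$--psh and of class $C^{1,1}$, because the class is K\"ahler \cite{To,CZ}.

\begin{prop}\label{envelope}
Let $u$ be smooth with $|\partial u|\leq k$. Then for $0<\eps'\leq\eps\leq1$ we have
\begin{enumerate}
\item $\psi_\eps\circ\partial P_\eps(u)\leq\Lambda(k)$,
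\item $0\leq P_\eps(u)-P_{\eps'}(u)\leq c^{-1}\Lambda(k)\,(\eps-\eps')$.
\end{enumerate}
\end{prop}

\begin{proof}
Apply Lemma \ref{flow} to $\varphi=P_\eps(u)$, the form $\theta+\eps\omega$ and the function $\psi_\eps$. At a point where $\varphi=u$ we have $\partial\varphi=\partial u$, and so $\psi_\eps\circ\partial\varphi\leq\Lambda(k)$. Outside any neighbourhood of these points, $\varphi-u$ is bounded above by a negative constant. Since $\partial\varphi$ is continuous, it follows that
$$\max_V(\varphi_\tau-u)\leq\tau\Lambda(k)+o(\tau).$$
Subtracting this maximum from $\varphi_\tau$ produces a competitor for $P_{\eps-c\tau}(u)$. Therefore
$$P_\eps(u)\geq P_{\eps-c\tau}(u)\geq P_\eps(u)+\tau\bigl(\psi_\eps\circ\partial\varphi-\Lambda(k)\bigr)-o(\tau).$$
Comparing the outer terms proves (1).

As $\psi_\eps\geq0$, the second inequality shows that at each point of $V$ the concave function $\eps\mapsto P_\eps(u)$ has left derivative at most $\Lambda(k)/c$ on $(0,1]$. This proves (2).
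\end{proof}

Part (2) extends to uniform limits $u$ of smooth functions with $|\partial u|\leq k$. For such $u$ the envelopes converge uniformly, as $\eps\to0$, to a continuous $\theta$--psh function $P_0(u)\leq u$, and
\begin{equation}\label{limit}
P_0(u)\geq P_\eps(u)-c^{-1}\Lambda(k)\,\eps\qquad(0<\eps\leq1).
\end{equation}
The point is that the constant sees only the first derivatives of $u$.

\begin{prop}\label{kahler}
Under assumption $(*)$ the class $[\theta]$ is K\"ahler.
\end{prop}

\begin{proof}
By Proposition \ref{envelope}(1) and the properness of $\psi$, the gradients of the $P_\eps(0)$ are bounded independently of $\eps$. So there is a $k$ such that $\varphi=P_0(0)$ is a uniform limit of smooth functions whose differentials have norm at most $k$. Put $K=\Lambda(k+1)/c$.

Fix $y\in V$ and a coordinate ball $U=\{|x|<1\}$ centred at $y$. Let $\chi\geq0$ be a smooth function that equals $1$ for $|x|\leq1/4$ and vanishes for $|x|\geq1/2$. For $n>0$ the function
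$$g=\chi\cdot\log(|x|^2+e^{-n})$$
satisfies $g(y)=-n$ and $\ddb g\geq-A\omega$, with $A>0$ independent of $n$. Take $n=KA+3$. Then choose $r>0$ so small that $r|\partial g|\leq1$ and $rA\leq1$.

The function $u=\varphi+rg$ is $(\theta+rA\omega)$--psh, so $P_{rA}(u)=u$. By \eqref{limit} the continuous $\theta$--psh function $\varphi'=P_0(u)$ satisfies $u-KAr\leq\varphi'\leq u$. In particular
$$\varphi'(y)\leq\varphi(y)-(KA+3)r,\qquad\varphi'\geq\varphi-KAr\quad\text{on }\{1/2\leq|x|<1\}.$$
Consider on $U$ the $\theta$--psh function
$$\varphi''=\varphi+r|x|^2-(KA+2)r.$$
It is larger than $\varphi'$ near $y$, and smaller than $\varphi'$ for $|x|\geq1/2$. So $\max(\varphi',\varphi'')$ extends by $\varphi'$ to a continuous $\theta$--psh function $\Phi_y$ on $V$. Near $y$ we have $\theta+\ddb\Phi_y\geq r\,\ddb|x|^2$.

By compactness, an average $\Phi$ of finitely many $\Phi_y$ satisfies $\theta+\ddb\Phi\geq\delta\omega$ for some $\delta>0$. As $\Phi$ is continuous, Richberg's regularisation theorem \cite{Ri} gives a K\"ahler form in the class $[\theta]$.
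\end{proof}

\begin{proof}[Proof of Theorem \ref{family}]
Choose representing forms and write $\theta_\mu=\theta+\mu\eta$. The real $\mu$ for which $[\theta_\mu]$ is K\"ahler form an open interval. Suppose that it has an endpoint $\mu_0\in D$, and let $\mu_1\in D$ be a point of this interval. Choose a K\"ahler form $\omega=\theta_{\mu_1}+\ddb h$. For $\eps\geq0$ we have
$$\theta_{\mu_0}+\eps\omega=(1+\eps)\,\theta_{\mu(\eps)}+\eps\,\ddb h,\qquad\mu(\eps)=\frac{\mu_0+\eps\mu_1}{1+\eps}.$$
So this class is K\"ahler for $\eps>0$. Moreover $\sigma\mapsto(\sigma+\eps\partial h)/(1+\eps)$ identifies $Z_{\theta_{\mu_0}+\eps\omega}$ with the fibre of $\cZ_D$ over $\mu(\eps)$.

The Stein manifold $\cZ_D$ has a smooth strictly plurisubharmonic exhaustion $\psi\geq0$. After composing with a rapidly increasing convex function, we may assume that $\ddb\psi$ dominates the pullback of $\omega$. Pulling $\psi$ back by the above identifications shows that $(*)$ holds for $\theta_{\mu_0}$. By Proposition \ref{kahler} the class $[\theta_{\mu_0}]$ is K\"ahler, a contradiction.
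\end{proof}

\begin{caut}
We have used that the total space $\cZ_D$ is Stein, and not only its fibres. It also matters that the family starts in the K\"ahler cone: a single Stein manifold $Z_\theta$ does not force $\theta$ to be K\"ahler, as $Z_{-\theta}\cong Z_\theta$.
\end{caut}

\section{The action of a reductive subgroup on a flag bundle}

We return to $f\colon X=\cP/Q\to Y$. By the Leray--Hirsch theorem the K\"ahler class can be written as
$$\alpha=f^*\beta+c(\lambda),$$
where $\lambda\neq0$ is a real dominant weight whose stabiliser $L_G$ is a Levi subgroup of $Q$. Put $d=\dim G/Q$. The class $f_*c(\lambda)^{d+1}$ is a characteristic class of $\cP$ of degree two, so it vanishes because $G$ is simple. Thus $f_*\alpha^{d+1}$ is a positive multiple of $\beta$. Hence $\beta$ is K\"ahler and is the class of the introduction.

Let $\cP_M\subset\cP$ be a reduction to a connected reductive subgroup $M$. Fix a maximal torus and a Borel subgroup $T_M\subset B_M$ of $M$, and extend them to $T\subset B\subset G$. After conjugation we may assume $B\subset Q$. Different choices of $B$ give different descriptions of the same pair $(X,\alpha)$.

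\begin{defin}
A character $\gamma$ of $T_M$ is \emph{admissible} if it is neither zero nor a root of $M$, and if for some such choice of $T\subset B$ it is the restriction of a dominant root $\tilde\gamma$ of $G$ whose root space is stable under $B_M$.
\end{defin}

\begin{prop}\label{nef}
Let $\gamma$ be admissible. If $Z_\alpha$ is Stein, or if $T_X$ is nef, then $c(\gamma)$ is nef on $\cP_M/B_M$.
\end{prop}

\begin{proof}
Choose $T\subset B$ and $\tilde\gamma$ as in the definition, and identify $\g^*$ with $\g$ by the Killing form. The root system is irreducible, and $\lambda$ and $\tilde\gamma$ are both dominant and nonzero. So
$$\lambda=\lambda'+\ell\tilde\gamma\qquad\text{with }\lambda'\perp\tilde\gamma,\quad\ell>0.$$
The root spaces $\g_{\pm\tilde\gamma}$ are orthogonal to $\m$, because $\pm\gamma$ are not weights of $\m$. The restrictions $\nu_0=\lambda|_{T_M}$ and $\gamma$ are dominant for $M$.

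The group $M\cap Q$ contains $B_M$, so
$$V'=\cP_M/(M\cap Q)$$
is a closed submanifold of $X$ that is smooth over $Y$. The K\"ahler class $\alpha$ restricts on it to $f^*\beta+c(\nu_0)$.

Suppose first that $T_X$ is nef. The conormal bundle of $V'$ is associated with $\mathfrak q^\perp\cap\m^\perp$, and this module contains the $B_M$--stable line $\g_{\tilde\gamma}$. So on $\cP_M/B_M$ the line bundle $N_\gamma^{-1}$ is a quotient of the pullback of $T_X$. Hence it is nef.

Now suppose that $Z_\alpha$ is Stein. Put
$$D=\{\re\mu>0\},\qquad\nu_\mu=\nu_0+\mu\gamma.$$
For $\mu\in D$ a coroot of $M$ annihilates $\nu_\mu$ exactly when it annihilates both $\nu_0$ and $\gamma$. So the stabiliser $L$ of $\nu_\mu$ in $M$ does not depend on $\mu$. Let $R=LB_M$ and $V=\cP_M/R$. We claim that the family $\cZ_D$ of twisted cotangent bundles of $V$ with classes
$$\theta_\mu=f^*\beta+c(\nu_0)+\mu\,c(\gamma)$$
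is Stein.

Choose $e_\pm\in\g_{\pm\tilde\gamma}$ with $2(e_+,e_-)=(\tilde\gamma,\tilde\gamma)$, and define
$$\xi(\mu)=\lambda'+(\ell+\mu)\tilde\gamma+e_+-\mu(\mu+2\ell)\,e_-.$$
The element $\xi(\mu)-\lambda'$ lies in the $\mathfrak{sl}_2$ of $\tilde\gamma$. Its Killing square is
$$\bigl((\ell+\mu)^2-\mu(\mu+2\ell)\bigr)(\tilde\gamma,\tilde\gamma)=\ell^2(\tilde\gamma,\tilde\gamma)\neq0,$$
so it is conjugate to $\ell\tilde\gamma$ under the corresponding $SL_2$. This group fixes $\lambda'$. Hence
$$\xi(\mu)\in G\lambda\qquad\text{and}\qquad\xi(\mu)|_\m=\nu_\mu.$$

By Proposition \ref{reduction} we have
$$m_G^{-1}(G\lambda)/G=m_G^{-1}(\lambda)/L_G\cong Z_\alpha,$$
so $m_G^{-1}(G\lambda)$ is Stein. The same is then true of the closed submanifold
$$\mathcal N=\{(w,\mu)\in m_G^{-1}(G\lambda)\times D\mid w\text{ lies over }\cP_M,\ m_G(w)=\xi(\mu)\}.$$
Along $\cP_M$ the tangent bundle of $\cP$ is the direct sum of $T_{\cP_M}$ and the trivial bundle with fibre $\m^\perp$. Thus a covector of $\cP$ is given by a covector of $\cP_M$ together with the restriction of its moment to $\m^\perp$. It follows that restriction of covectors is an isomorphism
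$$\mathcal N\cong\{(w,\mu)\in W_M\times D\mid m_M(w)=\nu_\mu\}.$$
By Proposition \ref{reduction} again, the right hand side is a principal $L$--bundle over $\cZ_D$. So $\cZ_D$ is Stein, as claimed.

The class $\theta_0$ is the pullback of $\alpha|_{V'}$ under the flag bundle $V\to V'$, and $c(\gamma)$ is K\"ahler on the fibres of this bundle. So $\theta_\mu$ is K\"ahler for small $\mu>0$. By Theorem \ref{family} it is K\"ahler for all $\mu>0$. Dividing by $\mu$ and letting $\mu\to\infty$ shows that $c(\gamma)$ is nef on $V$, and hence on $\cP_M/B_M$.
\end{proof}

\begin{ex}
Let $X=\PP(\cO\oplus N)$ and $M=\C^*$. Then $V=Y$, and the fibres of $\cZ_D$ are symplectic reductions of $Z_\alpha$ by the fibrewise $\C^*$--action. Both roots of $PGL_2$ are admissible, so $N$ and $N^{-1}$ are nef whenever $Z_\alpha$ is Stein. For an elliptic curve $Y$ this recovers the theorem of Denisi and H\"oring \cite{DH}.
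\end{ex}

To pass from line bundles to $\ad\cP$ we work on curves. Let $C\to Y$ be a morphism from a smooth projective curve. A \emph{multisection} is a finite cover $C'\to C$ by a smooth curve, together with a lift $C'\to\cP_M/B_M$. Multisections exist, since $\cP_M/B_M$ is projective over $Y$. Each one defines a linear form on the characters of $T_M$,
$$e(\chi)=\deg(N_\chi|_{C'})/\deg(C'/C).$$

\begin{lem}\label{dominant}
For every $\eps>0$ there is a multisection with $e(\delta)\geq-2\eps$ for all simple roots $\delta$ of $M$.
\end{lem}

\begin{proof}
Let $\Sigma$ be the sum of the positive roots of $M$. The bundle $N_\Sigma$ is a line subbundle of an exterior power of $\ad\cP_M$, so $e(\Sigma)$ is bounded above over all multisections. Choose a multisection for which $e(\Sigma)$ is within $\eps$ of the supremum.

Let $P_\delta$ be the minimal parabolic subgroup of a simple root $\delta$. Pulling back $\cP_M/B_M\to\cP_M/P_\delta$ to $C'$ gives a ruled surface with relative tangent bundle $N_\delta^{-1}$. This bundle has self-intersection zero and positive degree on the fibres. After subtracting any positive multiple of a fibre it has negative square, so it is not nef. Hence the surface contains a horizontal curve whose normalisation is a multisection with $e'(\delta)\geq-\eps$.

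As $\Sigma-\delta$ is a character of $P_\delta$, we get
$$e'(\delta)-e(\delta)=e'(\Sigma)-e(\Sigma)\leq\eps.\qedhere$$
\end{proof}

\begin{prop}\label{adnef}
Assume (a) or (b) of Theorem \ref{main}. If $Z_\alpha$ is Stein, or if $T_X$ is nef, then $\ad\cP$ is nef.
\end{prop}

\begin{proof}
Fix $C\to Y$ and a multisection as in Lemma \ref{dominant}. By Proposition \ref{nef} we have $e(\gamma)\leq0$ for every admissible $\gamma$. It suffices to show that
\begin{equation}\label{small}
|e(\chi)|\leq K\eps\qquad\text{for all weights }\chi\text{ of }T_M\text{ on }\g,
\end{equation}
with $K$ depending only on the groups. Indeed, on $C'$ the bundle $\ad\cP$ is filtered by the line bundles $N_\chi$. So \eqref{small} shows that every quotient line bundle of $\ad\cP|_C$ has degree at least $-K\eps$. Since $\eps$ and $C$ are arbitrary, $\ad\cP$ is nef.

(a) Here $T_M=T$ and $\g=\m\oplus\p$, where $\p\neq0$ is the sum of the root spaces outside $\m$. Let $\gamma$ be the highest weight of an irreducible $M$--summand of $\p$. It is a root of $G$ but not of $M$, and its root space is $B_M$--stable. Perturb $\gamma$ slightly in a generic $M$--dominant direction. The Weyl chamber of $G$ so obtained defines a Borel subgroup $B\supset B_M$ for which $\gamma$ is dominant. So $\gamma$ is admissible.

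Every weight $\chi$ of $\p$ is such a $\gamma$ minus a sum of simple roots of $M$. Hence $e(\chi)\leq K\eps$. The weights of $\p$ are stable under negation, so this bounds $|e(\chi)|$ as well. Finally $\p+[\p,\p]$ is a nonzero ideal of $\g$, hence all of $\g$. This gives \eqref{small} after doubling $K$.

(b) If $\m$ acts reducibly on $\C^r$, then $M$ lies in a proper Levi subgroup. We enlarge $M$ to this subgroup and apply (a).

Otherwise $M$ is semisimple. Let $\gamma$ be the highest minus the lowest weight of $\C^r$. Ordering a weight basis by a generic dominant cocharacter gives a Borel subgroup $B\supset B_M$ whose highest root restricts to $\gamma$. The $\gamma$--weight space of $\End(\C^r)$ is spanned by one operator of rank one. The only irreducible subalgebras of $\mathfrak{sl}_r$ containing such an operator are $\mathfrak{sl}_r$ and the conjugates of $\mathfrak{sp}_r$ \cite{GQS}, and these are excluded. So $\gamma$ is not a root of $M$, and it is admissible.

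Every simple factor of $\m$ acts nontrivially on $\C^r$, so all simple roots occur in $\gamma$ with positive coefficients. Together with $e(\gamma)\leq0$ and $e(\delta)\geq-2\eps$, this bounds every $|e(\delta)|$ by a constant times $\eps$. The simple roots span the weights of $T_M$ over $\mathbb Q$, and \eqref{small} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{adnef} we may assume in both statements that $\ad\cP$ is nef.

For (2), note that $T_{X/Y}$ is a quotient of $f^*\ad\cP$ and is therefore nef. The exact sequence
$$0\to T_{X/Y}\to T_X\to f^*T_Y\to0$$
shows that $T_X$ is nef if and only if $T_Y$ is.

For (1), observe that $\ad\cP$ is nef and self-dual, that is, numerically flat. So it is a successive extension of unitary flat bundles \cite[Theorem 1.18]{DPS}, and hence admits a holomorphic connection \cite[\S3]{Si}. Its Atiyah class is the image of that of $\cP$ under $\g\to\End(\g)$, which is a split injection of $G$--modules. Thus $\cP$ itself has a holomorphic connection.

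This connection gives an equivariant isomorphism
$$W_G\cong(\cP\times_YZ_\beta)\times\g^*$$
under which $m_G$ is the second projection. So $m_G^{-1}(\lambda)$ is a principal $G$--bundle over $Z_\beta$. By Proposition \ref{reduction} it is also a principal $L_G$--bundle over $Z_\alpha$. Both groups are reductive, so $Z_\alpha$ is Stein if and only if $Z_\beta$ is.
\end{proof}

\end{document}
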